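\documentclass[preprint,3p,12pt]{elsarticle}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\GeV}{\,\mathrm{GeV}}

\begin{document}

\begin{frontmatter}

\title{How high does the hierarchy problem push the left-right scale?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the $SU(2)_R\times U(1)_{B-L}$ breaking scale of the non-supersymmetric minimal left-right model, for arbitrary Yukawa matrices, when only the two gauge hierarchies are fine tuned. The known bound, $2.5\times10^{15}\GeV$, was obtained for a single texture. We show that at this scale, for every texture, a change of less than one percent in the quark kinetic terms can double $m_b/m_t$. Requiring stability under such changes, which the standard model has, raises the bound to $5.6\times10^{16}\GeV$ for the same cut-off and quark masses. The new bound is set by $V_{cb}$, holds with or without parity, and has a coefficient that is optimal to within $8\%$. Under the weaker naturalness condition used previously, we prove a bound of $1.6\times10^{15}\GeV$ for all left-right symmetric textures. For any number of bi-doublets, stability of the light Higgs direction requires $6.7\times10^{15}\GeV$.
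\end{abstract}

\begin{keyword}
Hierarchy problem \sep fine tuning \sep left-right symmetry \sep quark mixing
\end{keyword}

\end{frontmatter}

\section{Introduction}

Without supersymmetry, each gauge symmetry that an elementary scalar breaks far below the Planck scale costs one fine tuning. If we accept these tunings and no others, the hierarchy problem becomes a constraint on where new gauge symmetries can break.

The minimal left-right model~\cite{LR} is a good place to apply this constraint, because its $SU(2)_R\times U(1)_{B-L}$ breaking scale $v_R$ is also the seesaw scale~\cite{seesaw}. Its bi-doublet contains two Higgs doublets. Tuning one of them to the weak scale leaves their mixing mass $\mu_2^2$ free, and the ratio $\mu_2^2/v_R^2$ controls $m_b/m_t$. Kuchimanchi~\cite{K} observed that the quark spectrum breaks the chiral $\mu$-symmetry which protects $\mu_2^2$. The resulting quadratic divergence must be cancelled by a third tuning unless
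\begin{equation}
\alpha_3v_R^2\gtrsim\rho\,v_*^2,\qquad
\rho\equiv\frac{m_cm_s}{m_tm_b},\qquad
v_*\equiv\frac{\sqrt3\,y_tM}{2\pi}.
\label{old}
\end{equation}
Here $\alpha_3\lesssim1$ is a quartic coupling, $y_t$ is the top Yukawa coupling and $M$ is the cut-off. For $M=M_{Pl}$ this gives $v_R\gtrsim2.5\times10^{15}\GeV$, close to the scale suggested by neutrino masses. We take the idea of bounding $v_R$ in this way from~\cite{K}.

To our knowledge (\ref{old}) is still the strongest bound of its kind. A much lower one follows from the running of the neutrino Yukawa couplings~\cite{K2}. The tunings within the left-right Higgs potential were studied in~\cite{Deshpande,Barenboim,Dekens}, and symmetries that keep two doublets light with one tuning were classified in~\cite{Draper}.

Equation~(\ref{old}) leaves three questions open. It was derived for one Yukawa texture, with real vacuum expectation values (VEVs) in the ratio $m_b/m_t$, so another choice might evade it. It excludes a cancellation between the bare mass and the loop, but does not test whether the smallness of the loop is itself stable. Finally, additional bi-doublets were treated only by an estimate.

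We address all three by varying the quark kinetic matrices. Such variations preserve the $\mu$-symmetry, and in the standard model they are harmless: a variation of size $\epsilon$ changes no quark mass ratio by a fraction larger than about $\epsilon$. Let $\eta\in[0,1]$ limit how strongly a variation mixes the third generation with the others, and let $F_\eta$ be the resulting sensitivity of the bi-doublet VEV ratio, defined in~(\ref{F}). Our main result is
\begin{equation}
\max\{0.89\,\eta\sigma,\ 0.46\,\rho\}\ \le\
\frac{\alpha_3v_R^2}{v_*^2}\,\inf F_\eta\ \le\
1.02\,\eta\sigma+1.7\,\rho,
\label{main}
\end{equation}
where $\sigma\equiv\sqrt{1-|V_{tb}|^2}\approx|V_{cb}|$. The infimum is over all parity symmetric Yukawa matrices, VEV ratios and CP phases that reproduce the quark masses and mixing. The lower bound $0.89\,\eta\sigma$ holds without parity as well.

For unrestricted variations, $\eta=1$, the factor $\rho\approx7\times10^{-5}$ in (\ref{old}) is thus replaced by about $0.04$, and the bound on $v_R$ rises more than twentyfold. This gain comes from testing directions in parameter space that~\cite{K} did not test. The condition used there belongs to $\eta=0$. In that case (\ref{main}) shows that the order of magnitude in (\ref{old}) holds for every texture and cannot be raised.

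\section{Fine tuning in left-right model}

The model has a bi-doublet $\phi$, with neutral components $\phi^o_{1,2}$, and triplets $\Delta_{L,R}$. The quark Yukawa terms are
\begin{equation}
\bar Q_L\,(h\,\phi+\tilde h\,\tilde\phi)\,Q_R+h.c.,\qquad \tilde\phi=\tau_2\phi^*\tau_2 .
\end{equation}
We treat three cases together. With parity (case P), $h$ and $\tilde h$ are Hermitian. With charge conjugation (case C) they are symmetric. With neither (case N) they are arbitrary.

After $\Delta_R$ takes its VEV, the mass terms of the neutral components are
\begin{equation}
V=m^2|\phi_1^o|^2+\Big(m^2+\frac a2\Big)|\phi_2^o|^2-\big(2B\,\phi_1^o\phi_2^o+c.c.\big),
\qquad a\equiv\alpha_3v_R^2 .
\label{V}
\end{equation}
In the usual notation~\cite{Deshpande}, $B$ is $\mu_2^2$ plus a term proportional to $\alpha_2v_R^2$. We take $a>0$, exchanging $\phi$ and $\tilde\phi$ if necessary. Nothing else about the $SU(2)_R$ breaking sector will be used.

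The field dependent quark masses are $M_u=h\phi_1^o+\tilde h\phi_2^{o*}$ and $M_d=h\phi_2^o+\tilde h\phi_1^{o*}$. Their loop adds $-\kappa\,\Tr(M_uM_u^\dagger+M_dM_d^\dagger)$ to the potential. This shifts $m^2$, leaves $a$ unchanged, and gives
\begin{equation}
B=B_0+\kappa T,\qquad T=\Tr(h\tilde h^\dagger),\qquad \kappa=\frac{3M^2}{16\pi^2}.
\label{B}
\end{equation}
The term $B_0$ contains the bare parameters and the lepton and scalar loops. At one loop it does not depend on $h$ or $\tilde h$. The coefficient in $\kappa$ depends on the regulator, and we use that of~\cite{K} so that the bounds can be compared.\footnote{A sharp Euclidean cut-off at $M$ doubles $\kappa$ and multiplies every bound on $v_R$, old and new, by $\sqrt2$.} As in~\cite{K}, we keep the one-loop quadratic divergence, neglect $v_{wk}^2/a$ and $\langle\Delta_L\rangle$, and evaluate the couplings at one high scale. We make no further approximations in deriving the bounds.

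The electroweak tuning fixes $m^2$ so that the mass matrix of $(\phi_1^{o*},\phi_2^o)$ is positive semi-definite with a null vector $(1,z)$. Thus $z=\langle\phi_2^o\rangle/\langle\phi_1^o\rangle$ in the gauge $\langle\phi_1^o\rangle>0$. Such a matrix has diagonal entries $\nu|z|^2$ and $\nu$, and upper off-diagonal entry $-\nu z^*$, for some $\nu>0$. Comparing with (\ref{V}) gives $|z|<1$ and the familiar minimization condition
\begin{equation}
\zeta\equiv\frac{z}{1-|z|^2}=\frac{4B^*}{a}.
\label{zeta}
\end{equation}
The standard model Yukawa matrices are
\begin{equation}
Y_u=c\,(h+z^*\tilde h),\qquad Y_d=c\,(zh+\tilde h),\qquad c=(1+|z|^2)^{-1/2}.
\label{Y}
\end{equation}
It is convenient to use $g=c(1-|z|^2)h$ and $\tilde g=c\tilde h$, for which
\begin{equation}
Y_u=g+z^*Y_d,\qquad Y_d=\zeta g+\tilde g,\qquad
T=\Gamma\,\Tr(g\tilde g^\dagger),\qquad \Gamma\equiv\frac{1+|z|^2}{1-|z|^2}\ge1 .
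\label{g}
\end{equation}

We work in the basis $e_1,e_2,e_3$ where $g$ is real and diagonal, with $|g_1|\le|g_2|\le|g_3|$. This basis can be reached keeping $\tilde g$ Hermitian in case P and symmetric in case C. We write $\Pi=1-e_3e_3^\dagger$, and $\|\cdot\|$ for the Euclidean and operator norms. The singular values of $Y_{u,d}$ are $y_t,y_b,\dots$, and their unit singular vectors are $t_{L,R},b_{L,R},\dots$. Weyl's inequality for singular values~\cite{HJ}, applied to (\ref{g}), gives
\begin{equation}
\big||g_1|-y_u\big|,\ \ \big||g_2|-y_c\big|,\ \ \big||g_3|-y_t\big|\ \le\ |z|\,y_b .
\label{weyl}
\end{equation}

With $r\equiv y_b/y_t$, the only data we need are
\begin{equation}
r\le0.015,\qquad y_c\le0.004\,y_t,\qquad 0.02\le y_s/y_b\le0.025,\qquad 0.04\le\sigma\le0.05,
\label{data1}
\end{equation}
and, for the terms in (\ref{main}) that contain $\rho$,
\begin{equation}
\begin{gathered}
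ry_b\le0.06\,y_c,\qquad ry_c\le0.15\,y_s,\\
y_u\le0.005\,y_c,\qquad y_d\le0.06\,y_s,\qquad \sqrt{1-|V_{ud}|^2}\le0.23 .
\end{gathered}
\label{data2}
\end{equation}
The high scale masses used in~\cite{K}, taken from~\cite{DP}, are $m_t=70.5$, $m_b=0.93$, $m_c=0.22$ and $m_s=0.0204\GeV$, with $y_t=70.5/155$. They satisfy these conditions, as do the light quark mass ratios and the Cabibbo angle. The range of $\sigma$ allows for its growth above the weak scale.

\paragraph{The measure of tuning}
Change the quark kinetic matrices from $1$ to $(1+X_{L,R})^{-1}$, with $X_{L,R}$ Hermitian. After canonical normalization this amounts to
\begin{equation}
h\to(1+X_L)^{1/2}\,h\,(1+X_R)^{1/2},\qquad
\tilde h\to(1+X_L)^{1/2}\,\tilde h\,(1+X_R)^{1/2}.
\label{def}
\end{equation}
Such changes are familiar from flavour models~\cite{LNS,KP}. We readjust the two tuned masses to hold $v_{wk}$ and $v_R$ fixed, and keep all other parameters fixed. To preserve the discrete symmetry we require $X_R=X_L$ in case P and $X_R=X_L^T$ in case C. The size of the variation is $|X|=\|X_L\|+\|X_R\|$. In the standard model each quark mass changes at first order by a fraction at most $|X|/2$, so every mass ratio has sensitivity at most one.

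At first order $T$ changes by
\begin{equation}
\delta T=\Gamma\,\Tr\big[(X_Lg+gX_R)\tilde g^\dagger\big]
=\Gamma\sum_{i,j}\big[(X_L)_{ij}\,g_j+g_i\,(X_R)_{ij}\big]\tilde g_{ij}^* .
\label{dT}
\end{equation}
Let $S_\eta$ be the maximum of $|\delta T|$ subject to
\begin{equation}
|X|\le1,\qquad \|\Pi X_Le_3\|+\|\Pi X_Re_3\|\le\eta .
\label{class}
\end{equation}
For $\eta=1$ the second condition is empty. Maximizing over the same set, we define
\begin{equation}
F_\eta=\frac{\max|\delta\zeta|}{\max(|\zeta|,r)}
=\frac{v_*^2}{a}\,\frac{S_\eta}{y_t^2\max(|\zeta|,r)} .
\label{F}
\end{equation}
For $|\zeta|\ge r$ this is the usual logarithmic sensitivity~\cite{BG} of the parameter $B$. For $|\zeta|<r$ it is smaller, since we do not count shifts of $\zeta$ that are too small to affect $m_b$. Our lower bounds on $F_\eta$ therefore also apply to the usual measure. We call the model untuned if $F_\eta\le1$.

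The variation $X_L=X_R=\frac12e_ie_i^\dagger$ gives $\delta T=h_{ii}\tilde h_{ii}^*$, so that
\begin{equation}
S_\eta\ge S_0\ge|h_{ii}\tilde h_{ii}|=\Gamma\,|g_i\tilde g_{ii}| .
\label{diag}
\end{equation}
The condition $|B|\gtrsim\kappa|h_{22}\tilde h_{22}|$ of~\cite{K} is the test with $i=2$.

\paragraph{Large VEV ratio}
Suppose $|\zeta|\ge\lambda r$ with $\lambda\ge1.02$. From (\ref{weyl}) we have $|g_3|\ge0.985\,y_t$, and from (\ref{g}) we have $|\tilde g_{33}|\ge|\zeta g_3|-y_b$. Hence
\begin{equation}
\frac{|g_3\tilde g_{33}|}{y_t^2|\zeta|}\ge0.985\Big(0.985-\frac1\lambda\Big)\ge
\begin{cases}0.049,&\lambda=1.07,\\ 0.004,&\lambda=1.02.\end{cases}
\label{large}
\end{equation}
The first number exceeds $0.89\,\sigma$, and the second exceeds $\rho\le10^{-4}$. By (\ref{diag}), it remains to prove the two lower bounds in (\ref{main}) for $|\zeta|\le1.07\,r$ and $|\zeta|\le1.02\,r$ respectively.

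\paragraph{The bound from $V_{cb}$}
The matrices $\tilde g$ and $Y_d$ have the same off-diagonal entries. Put
\[
p=\|\Pi Y_de_3\|,\qquad q=\|e_3^\dagger Y_d\Pi\| .
\]
In cases P and C we have $p=q$. We first show that quark mixing keeps one of these large, whatever the right-handed mixing may be.

Let $\theta_{L,R}\in[0,\pi/2]$ be the angles between $e_3$ and $b_{L,R}$. Write $Y_d=y_bb_Lb_R^\dagger+Y'$, where $\|Y'\|=y_s$, $Y'b_R=0$ and $b_L^\dagger Y'=0$. Then
\[
p\ge y_b\sin\theta_L\cos\theta_R-y_s\sin\theta_R,\qquad
q\ge y_b\cos\theta_L\sin\theta_R-y_s\sin\theta_L .
\]
Using the first inequality if $\theta_R\le\theta_L$, and the second otherwise, we get
\begin{equation}
\max(p,q)\ge(y_b\cos\theta_L-y_s)\sin\theta_L .
\label{pq}
\end{equation}

Next we relate $\theta_L$ to $\sigma$ by a standard perturbation estimate for singular vectors~\cite{Wedin}. For $|\zeta|\le1.07\,r$ we have $|z|y_b\le2.41\times10^{-4}\,y_t$. Applying $\Pi$ to $y_tt_L=(g+z^*Y_d)t_R$ gives
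\[
y_t\|\Pi t_L\|\le|g_2|\,\|\Pi t_R\|+|z|y_b,
\]
and the adjoint equation gives the same with $L\leftrightarrow R$. Both norms are therefore at most $|z|y_b/(y_t-|g_2|)\le2.5\times10^{-4}$. The sine of the angle between unit vectors $v$ and $v'$ equals $\|vv^\dagger-v'v'^\dagger\|$, so it obeys the triangle inequality. For $t_L$ and $b_L$ it equals $\sigma$. With (\ref{data1}) and (\ref{pq}) it follows that
\begin{equation}
|\sin\theta_L-\sigma|\le2.5\times10^{-4},\qquad \max(p,q)\ge0.967\,y_b\sigma .
\label{angle}
\end{equation}

Finally we choose a variation that picks out these entries. We may assume $p\ge q$, since in case N we can exchange left and right by taking adjoints. Let $n=\Pi\tilde ge_3/p$ and $E=ne_3^\dagger+e_3n^\dagger$, so that $\|E\|=1$. Take
\begin{equation}
(X_L,X_R)=\eta\,(E,0),\qquad \tfrac12\eta\,(E,E),\qquad \tfrac12\eta\,(E,E^T)
\label{X}
\end{equation}
in cases N, P and C respectively. These obey (\ref{class}). The sum in (\ref{dT}) becomes $\eta(g_3p+R)$, where in the three cases
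\[
R=\sum_{i\le2}g_in_i^*\tilde g_{3i}^*,\qquad
p\sum_{i\le2}g_i|n_i|^2,\qquad
p\sum_{i\le2}g_in_i^{*2}.
\]
In each case $|R|\le|g_2|p$, and so
\begin{equation}
\big|\Tr[(X_Lg+gX_R)\tilde g^\dagger]\big|\ge\eta\,(|g_3|-|g_2|)\max(p,q).
\label{off}
\end{equation}
Now $|g_3|-|g_2|\ge0.995\,y_t$ by (\ref{weyl}), and $0.995\times0.967/1.07>0.89$. Together with (\ref{large}), we have for every $z$
\begin{equation}
S_\eta\ge0.89\,\eta\sigma\,y_t^2\,\Gamma\max(|\zeta|,r),
\qquad\text{and hence}\qquad
F_\eta\ge0.89\,\eta\sigma\,\frac{v_*^2}{a}.
\label{bound1}
\end{equation}

\paragraph{The bound for $\eta=0$}
One could try to evade (\ref{old}) by generating $m_s$ from off-diagonal entries, with $\tilde h_{22}$ small. We show that this is impossible in cases P and C. Let $|\zeta|\le1.02\,r$. Then (\ref{weyl}) and (\ref{data2}) give
\begin{equation}
|z|y_b\le0.0612\,y_c,\qquad 0.938\,y_c\le|g_2|\le1.062\,y_c,\qquad |\zeta g_2|\le0.163\,y_s .
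\label{g2}
\end{equation}
Since $\|Y_d^\dagger u_L\|\le(y_s^2+\sigma^2y_b^2)^{1/2}\le0.056\,y_b$, we have
\[
|g_2|\sin\angle(e_1,u_L)\le\|g^\dagger u_L\|\le y_u+0.056\,|z|y_b\le0.0085\,y_c .
\]
Thus $\sin\angle(e_1,u_L)<0.01$ and $\sin\angle(e_1,d_L)\le0.24$. The components of $d_L$ therefore obey
\begin{equation}
|d_{L1}|\ge0.97,\qquad |d_{L2}|\le0.24 .
\label{dL}
\end{equation}

Split off the third generation by writing
\[
Y_d=\begin{pmatrix}D&x\\x'&d_0\end{pmatrix},\qquad
W=\begin{pmatrix}1_2\\-x'/d_0\end{pmatrix},\qquad
Y_dW=\begin{pmatrix}\Sigma\\0\end{pmatrix},\qquad
\Sigma=D-\frac{xx'}{d_0}.
\]
The discrete symmetry gives $|D_{12}|=|D_{21}|$ and $|x_i'|=|x_i|$, for any phase of $z$. From (\ref{angle}),
\[
p^2\le y_b^2\sin^2\theta_L+y_s^2\le0.00316\,y_b^2,\qquad
|d_0|^2\ge y_b^2\cos^2\theta_L-p^2\ge(0.997\,y_b)^2 .
\]
Hence $p^2/|d_0|\le0.16\,y_s$, and $\|v\|\le\|Wv\|\le1.002\,\|v\|$ for all $v$.

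Let the two rows of $\Sigma$ have norms $s_1y_s$ and $s_2y_s$. The range of $W$ is two dimensional, so it contains a non-zero vector orthogonal to $d_R$. This implies $\|\Sigma\|\ge y_s$, and therefore $s_1^2+s_2^2\ge1$. Also $\|d_L^\dagger Y_dW\|\le1.002\,y_d$, which with (\ref{dL}) gives
\[
s_1\le0.25\,s_2+0.063 .
\]
These two inequalities force $s_2\ge0.95$. The discrete symmetry now limits how much of the second row can be off-diagonal:
\[
|\Sigma_{21}|\le|\Sigma_{12}|+\frac{2|x_1x_2|}{|d_0|}\le(s_1+0.16)\,y_s\le0.485\,s_2y_s .
\]
It follows that $|\Sigma_{22}|\ge0.95\sqrt{1-0.485^2}\;y_s\ge0.83\,y_s$, and
\begin{equation}
|\tilde g_{22}|=\Big|\Sigma_{22}+\frac{x_2x_2'}{d_0}-\zeta g_2\Big|\ge(0.83-0.16-0.163)\,y_s=0.507\,y_s .
\label{g22}
\end{equation}
We insert this in (\ref{diag}), and use $0.938\times0.507/1.02>0.46$. Together with (\ref{large}), we have for every $z$
\begin{equation}
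F_\eta\ge F_0\ge0.46\,\rho\,\frac{v_*^2}{a}\qquad\text{(cases P and C).}
\label{bound2}
\end{equation}
Only the individual terms $h_{ii}\tilde h_{ii}$ were used. Thus $a\ge0.46\,\rho\,v_*^2$ follows already from the requirement that no term of the quark loop exceed $|B|$.

\paragraph{The bounds are nearly attained}
Take positive Hermitian $Y_u$ and $Y_d$ with the observed masses and mixing. For real $z$, equation (\ref{g}) defines Hermitian $g$ and $\tilde g$, and a real bare $\mu_2^2$ can be chosen to solve (\ref{zeta}). The eigenvalue $g_3\ge0.985\,y_t$ is simple, so $\tilde g_{33}=e_3^\dagger Y_de_3-\zeta g_3$ is continuous in $\zeta$. It is positive at $\zeta=0$ and negative at $\zeta=1.02\,r$. Choose $\zeta$ at a zero. The $33$ entries of $X_{L,R}$ then drop out of (\ref{dT}), which gives
\[
S_\eta\le\Gamma\big[\eta\,(|g_3|+|g_2|)\,p+|g_2|\,\|\Pi\tilde g\Pi\|_1\big],
\]
where $\|\cdot\|_1$ is the trace norm. Here $\Gamma\le1.001$ and $|g_3|+|g_2|\le1.005\,y_t$. Positivity of $Y_d$, with (\ref{angle}) and (\ref{g2}), gives
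\begin{gather*}
p=\|\Pi(Y_d-y_b)e_3\|\le y_b\sin\theta_L\le1.007\,y_b\sigma,\\
\|\Pi\tilde g\Pi\|_1\le\Tr D+2|\zeta g_2|\le y_d+y_s+y_b\sin^2\theta_L+0.326\,y_s\le1.52\,y_s .
\end{gather*}
Therefore $F_\eta\le(1.02\,\eta\sigma+1.7\,\rho)\,v_*^2/a$ at this point. This completes the proof of (\ref{main}). For $\eta=1$ the two sides of (\ref{main}) correspond to values of $v_R$ that differ by less than $8\%$.

\paragraph{Effect on $m_b/m_t$}
The tuning in (\ref{bound1}) can be stated without any choice of measure. Suppose that
\begin{equation}
\epsilon\equiv\frac{4a}{0.89\,\eta\sigma\,v_*^2}\le\frac14 .
\label{eps}
\end{equation}
We show that a finite variation of size at most $\epsilon$ more than doubles $m_b/m_t$.

Let $X$ attain $S_\eta$. Under (\ref{def}) with $\pm\epsilon X$, the exact change of $T$ is $\pm\epsilon\,\delta T$ plus a quadratic term common to both signs. For one of the signs its modulus is at least $\epsilon S_\eta$. By (\ref{zeta}) and (\ref{bound1}) the new vacuum $z'$ then has $|\zeta'-\zeta|\ge4\Gamma r$. Write $z'=(z+w)/(1+z^*w)$, where $|w|<1$. Direct substitution gives
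\[
|\zeta'-\zeta|=\frac{\big|w+z^2w^*+2z|w|^2\big|}{(1-|z|^2)(1-|w|^2)}\le\Gamma\,\frac{|w|}{1-|w|},
\]
so that $|w|\ge4r/(1+4r)\ge3.77\,r$. From (\ref{Y}),
\[
Y_d+wY_u=c\,(1+z^*w)(z'h+\tilde h),\qquad
Y_u+w^*Y_d=c\,(1+zw^*)(h+z'^*\tilde h).
\]
These are the new Yukawa matrices, apart from factors of equal modulus and the square roots in (\ref{def}). The square roots multiply each mass by a number between $(1-\epsilon)^{1/2}$ and $(1-\epsilon)^{-1/2}$. Hence
\begin{equation}
\frac{m_b'}{m_t'}\ge(1-\epsilon)\,\frac{|w|-r}{1+r}\ge\frac34\cdot\frac{2.77}{1.015}\,r>2\,\frac{m_b}{m_t}.
\label{double}
\end{equation}

\paragraph{Numerical values}
For $M=M_{Pl}=2.4\times10^{18}\GeV$ the quoted masses give $v_*=3.01\times10^{17}\GeV$ and $\rho=6.8\times10^{-5}$. With the conservative value $\sigma=0.04$, the condition $F_\eta\le1$ requires
\begin{equation}
\sqrt{\alpha_3}\,v_R\ \ge\
\begin{cases}
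5.6\times10^{16}\GeV,&\eta=1,\\
1.1\times10^{16}\GeV,&\eta=0.04,\\
1.6\times10^{15}\GeV,&\eta=0\quad\text{(cases P and C).}
\end{cases}
\label{numbers}
\end{equation}
For $\alpha_3\le1$ these are also bounds on $v_R$. If a sensitivity $F$ is tolerated, they are divided by $\sqrt F$. Our bound exceeds (\ref{old}) whenever $\eta\ge0.002$.

\section{Additional bi-doublets}

With more bi-doublets, $Y_u$ and $Y_d$ no longer determine the Yukawa couplings. Nevertheless the response of the vacuum obeys an identity whose source involves only these two matrices.

Decompose the bi-doublets into self-conjugate ones, $\Phi_A=\tilde\Phi_A$, each containing one canonically normalized neutral field $\chi_A$. We assume that there are no other $SU(2)_L$ doublet scalars. Then
\[
M_u=\sum_A\chi_AY_A,\qquad M_d=\sum_A\chi_A^*Y_A,\qquad V=\chi^\dagger\mathcal M\chi .
\]
Mass terms that respect $SU(2)_R$, including all quadratic divergences, contribute a real symmetric matrix to $\mathcal M$. We therefore define
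\[
a=2\,\|\mathcal M-\mathcal M^T\| .
\]
For triplet breaking this is $v_R^2$ times a combination of quartic couplings, and for one complex bi-doublet it equals $\alpha_3v_R^2$. The electroweak tuning gives $\mathcal M$ a simple zero eigenvalue. Its unit eigenvector $\xi$ is the direction of the light Higgs, and $Y_u=\sum_A\xi_AY_A$, $Y_d=\sum_A\xi_A^*Y_A$.

Apply (\ref{def}) to every $Y_A$, and restore the weak scale by a common mass shift $\delta m^2$. With the notation $\langle Y,Y'\rangle=\Tr[(X_LY'+Y'X_R)Y^\dagger]$, we have
\[
\delta\mathcal M_{AB}=\delta m^2\,\delta_{AB}-\kappa\big(\langle Y_A,Y_B\rangle+\langle Y_B,Y_A\rangle\big),
\qquad \mathcal M\,\delta\xi=-\delta\mathcal M\,\xi ,
\]
where we choose $\delta\xi$ orthogonal to $\xi$. Multiplying the second equation by $\xi^\dagger$ gives
\[
\delta m^2=\kappa\big(\langle Y_u,Y_u\rangle+\langle Y_d,Y_d\rangle\big).
\]
Multiplying it by $\xi^T$, and using $\xi^T\mathcal M^T=0$, gives the identity
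\begin{equation}
\xi^T(\mathcal M-\mathcal M^T)\,\delta\xi=2\kappa\,\langle Y_d,Y_u\rangle-\delta m^2\,\xi^T\xi .
\label{identity}
\end{equation}

Now work in the basis where $Y_u$ is real and diagonal, so that $\sin\theta_L=\sigma$ exactly. Choose $X$ as in (\ref{X}), with $(Y_u,Y_d)$ in place of $(g,\tilde g)$. In general we use the form for case N. If $Y_u$ and $Y_d$ are Hermitian, or symmetric, we may use the form that preserves P, or C. Equation (\ref{off}) gives
\[
|\langle Y_d,Y_u\rangle|\ge\eta\,(y_t-y_c)\max(p,q).
\]
Since $X$ is off-diagonal, $\langle Y_u,Y_u\rangle=0$. The vectors $\Pi Y_dY_d^\dagger e_3$ and $\Pi Y_d^\dagger Y_de_3$ each have norm at most $y_b(p+q)$, so $|\delta m^2|\le4\eta\kappa\,y_b\max(p,q)$. The left side of (\ref{identity}) has modulus at most $a\|\delta\xi\|/2$. Using (\ref{pq}) and (\ref{data1}) we conclude that
\begin{equation}
\|\delta\xi\|\ge\frac{4\eta\kappa}{a}\,(y_t-y_c-2y_b)\big(y_b\sqrt{1-\sigma^2}-y_s\big)\,\sigma
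\ge0.94\,\eta\,r\sigma\,\frac{v_*^2}{a}.
\label{many}
\end{equation}

Suppose we ask only that a variation of size $\epsilon$ rotate the light Higgs by an angle at most $\epsilon$. In the minimal model with $|\zeta|\lesssim r$, this is more lenient than $F_\eta\le1$ by a factor of about $1/r$. For $\eta=1$ it still requires
\begin{equation}
\sqrt a\ge6.7\times10^{15}\GeV,
\end{equation}
whatever the number, masses and Yukawa couplings of the bi-doublets.

\section{Seesaw scale}

An attraction of (\ref{old}) is that it lands on the scale inferred from neutrino masses with couplings of order one. However, at $\sqrt{\alpha_3}\,v_R=2.5\times10^{15}\GeV$, equation (\ref{bound1}) gives $F_1>500$ for every texture. By (\ref{eps}) and (\ref{double}), a change of less than $0.8\%$ in the kinetic terms then doubles $m_b/m_t$. For the model to be untuned at this scale we need $\eta<0.002$, or, for $\eta=1$, a cut-off below $1.1\times10^{17}\GeV$.

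The higher scales in (\ref{numbers}) can still accommodate neutrino masses. The type II contribution found in~\cite{K} is $m_\nu\sim\sqrt2\,C\,v_{wk}^2/v_R$, where $C=f\beta_2/(\rho_3-2\rho_1)$ combines the Majorana Yukawa coupling $f$ with quartic couplings. A mass of $0.048$~eV needs $C\approx1.4$ at the old bound. It needs $C\gtrsim6$ for $\eta=0.04$ and $C\gtrsim30$ for $\eta=1$. This points to a left-handed triplet that is somewhat lighter than $v_R$. Alternatively the type I seesaw can dominate, with right-handed neutrinos that lie below $v_R$ because $f$ is small.

\section{A few comments}

\begin{itemize}

\item A family symmetry cannot replace the $\mu$-symmetry in cases P and C. Suppose that $Q_{L,R}\to U_{L,R}Q_{L,R}$, $\phi\to e^{i\omega}\phi$ leaves the Yukawa terms invariant. Then $U_L^\dagger gU_R=e^{-i\omega}g$ and $U_L^\dagger\tilde gU_R=e^{i\omega}\tilde g$, so $U_L$ and $U_R$ commute with $g^2$. By (\ref{large}) and (\ref{g22}), $g_i\tilde g_{ii}\ne0$ for $i=3$ or $i=2$, and by (\ref{weyl}) the corresponding $|g_i|$ is simple. Thus $e_i$ is an eigenvector of both $U_L$ and $U_R$, and the $ii$ entries give $e^{2i\omega}=1$. The symmetry therefore allows $\mu_2^2$.

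It also allows the variation (\ref{X}). Indeed $U_L$ commutes with $e_3e_3^\dagger$ and $\tilde gg$, hence with $\Pi\tilde gg\,e_3e_3^\dagger=g_3p\,ne_3^\dagger$, and so with $X_L$. The same argument with $\tilde g^\dagger g$ applies to $U_R$ and $X_R$.

\item The appropriate $\eta$ depends on the physics at the cut-off. If only a flavour universal $\mu$-symmetry is imposed there, nothing restricts $X$ and $\eta=1$. Approximate Abelian family symmetries typically leave kinetic mixing of order $V_{cb}$~\cite{LNS}, which is the second line of (\ref{numbers}). Simply rescaling the doublet that contains $b_L$ also needs $\eta\approx\sigma$, by (\ref{angle}). The value $\eta=0$ describes physics that is flavour blind or aligned with $h$.

\item The dependence on $X$ also arises from physical thresholds. Add a vectorlike $SU(2)_L$ doublet quark $\Psi$ with mass terms $(M_0\bar\Psi_L+\bar Q_L\,\mathbf m)\Psi_R$. Put $M_\Psi^2=M_0^2+\|\mathbf m\|^2$ and $k=\mathbf m/M_\Psi$. The light quarks then have the couplings (\ref{def}) with $X_L=-kk^\dagger$ and $X_R=0$. The heavy squared masses are $M_\Psi^2+\|k^\dagger M_{u,d}\|^2$ to second order in $\phi$. The one-loop $\overline{\rm MS}$ potential at the scale $\bar\mu$ therefore adds
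\[
\frac{3M_\Psi^2}{8\pi^2}\Big(\ln\frac{M_\Psi^2}{\bar\mu^2}-1\Big)\,k^\dagger h\tilde h^\dagger k
\]
to $B$. For generic $k$ this contains $h_{33}\tilde h_{23}^*\sim y_ty_bV_{cb}$, which is absent from the trace in (\ref{B}).

\item The bounds assume that the stated field content holds up to $M$. If the $\mu$-symmetry is broken only softly or spontaneously by lighter new fields, as in~\cite{DM,DL}, then $M$ should be replaced by their mass scale. With several bi-doublets a family symmetry may forbid the variation used in (\ref{many}). Like all naturalness bounds, ours measure a cost in tuning and do not exclude the model.

\end{itemize}

\section{Conclusion}

We have determined, up to the constants in (\ref{main}), the least sensitivity of the minimal left-right vacuum to the quark kinetic terms, over all Yukawa matrices, VEV ratios and CP phases. The dominant effect comes from quark mixing, which breaks the $\mu$-symmetry through $y_ty_bV_{cb}$. Stability requires $\sqrt{\alpha_3}\,v_R\ge0.023\,M$, and for a Planck scale cut-off the bound is $5.6\times10^{16}\GeV$. A related bound holds for any number of bi-doublets.

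A scale near $10^{15}\GeV$ remains untuned only if Planck scale physics mixes the third generation with the others much less than the CKM matrix does. Even then, no left-right symmetric choice of Yukawa couplings brings the scale below $1.6\times10^{15}\GeV$.

\end{document}
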